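\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{Def}{Definition}[section]
\newtheorem{Hyps}{Assumptions}
\newtheorem{rmk}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\Ll}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\dv}{div}
\def\O{\Omega}

\begin{document}
\title{Uniqueness of weak solutions for two-phase flows across capillary pressure discontinuities in any space dimension}
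\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the degenerate parabolic saturation equation in a porous medium made of several rocks, whose capillary pressures are connected as monotone graphs at the interfaces. We prove that any two weak solutions satisfy the $L^1$-contraction principle. No bound on the fluxes, no regularity of the initial data and no compatibility between the rocks is required. The result holds in every dimension: for polyhedral layers with any continuous convection function, and for piecewise smooth layers with a bounded velocity field under an integrability condition on the nonlinearities. In dimension one, it follows that the limit of Canc\`es' finite volume scheme, known to be unique among limits of bounded-flux solutions, is the only weak solution. The multidimensional problem of Canc\`es, Gallou\"et and Porretta is shown to be well posed.
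\end{abstract}

{\bf MSC subject classification.} 35K65, 35R05, 35A02, 65M12

{\bf keywords.} capillary barriers, degenerate parabolic equation, uniqueness, finite volume scheme

\section*{Introduction}

At a change of rock type the capillary pressure curve jumps, and oil may be trapped under the interface \cite{BPvD03}. The corresponding transmission conditions ask that the flux be continuous and that two monotone graphs intersect \cite{CGP,BLS}. Weak solutions exist for the saturation equation \cite{EEM06,CGP,Can09}, and also for the system in which it is coupled with a pressure equation \cite{CP12}.

Much less is known about uniqueness. In dimension one, Canc\`es \cite{Can09} proves that a monotone finite volume scheme converges to the unique SOLA, that is, to the unique weak solution which is a limit of solutions with bounded flux. He leaves open the uniqueness of the weak solution itself. The one-dimensional results of \cite{BPvD03,CGP,AC13} also concern solutions with a regular flux, or their limits. In several dimensions, uniqueness is proved in \cite{Can08} when there is no capillary barrier and the equations in the different rocks degenerate in comparable ways. To our knowledge, the uniqueness of weak solutions in the presence of a barrier was not known in any dimension.

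We prove it here. Theorem~\ref{main}, stated in Section~\ref{model}, covers the problem of \cite{Can09} and the multidimensional problem of \cite{CGP} with no additional hypothesis. It also allows anisotropic permeabilities and unbounded capillary pressures and, under an integrability condition, curved interfaces and variable velocity fields.

The difficulty is that the flux of a weak solution through an interface is only a distribution. It cannot be restricted to the set where one solution exceeds another, as is done in \cite{CGP,Can09}. Section~\ref{local} provides test functions adapted to this situation. The delicate case is that of a rock which contains only one phase at the interface. There we use a cut-off built on a time integral of the solution, in the spirit of the Baiocchi--Duvaut transformation \cite{Duv73}.

In Section~\ref{steady} we compare a weak solution with one-dimensional steady states. The use of steady states in place of constants comes from conservation laws with discontinuous flux \cite{AP05,AKR11,AM15}. A comparison with regular stationary solutions is also used for Neumann problems in \cite{AB04}.

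In Section~\ref{uniq} we compare two weak solutions. We double the time and the tangential variables, but not the normal one. The interface term then depends only on the distribution function of each solution, and we estimate it by monotone rearrangement. The quantity which appears is a version of Baernstein's star function \cite{Bae74}. Inside each rock we rely on the classical arguments of \cite{AL83,Otto96,Car99}. The consequences for the finite volume schemes are drawn in Section~\ref{conseq}.

\section{Presentation of the problem}\label{model}

The medium $\O\subset\R^d$, $d\ge1$, is made of rocks $\O_1,\dots,\O_N$. In $\O_i$, the porosity is $\phi_i$, the permeability is $\Lambda_i$, the capillary pressure is $\pi_i$ and the capillary mobility is $\lambda_i$.

\begin{Hyps}\label{hyp}
\begin{enumerate}
\item $\O$ and the $\O_i$ are bounded Lipschitz open sets, the $\O_i$ are disjoint, and $\overline\O=\bigcup_i\overline\O_i$. There is a compact set $\Sigma$ of finite $(d-2)$-dimensional Hausdorff measure (empty if $d=1$) outside which $\bigcup_i\partial\O_i$ is locally a $C^\infty$ hypersurface, called a face. A face separates either two different rocks (interface), or one rock from the exterior of $\O$.
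\item $\phi_i>0$ and the symmetric positive definite matrix $\Lambda_i$ are $C^\infty$ on $\overline\O_i$.
\item $\pi_i$ is continuous and strictly increasing on $(0,1)$, $\lambda_i$ is continuous and positive on $(0,1)$, and $\varphi_i(s)=\int_0^s\lambda_i\,d\pi_i$ is Lipschitz continuous on $[0,1]$. We set $M_i=\varphi_i(1)$.
\item The boundary flux $B(x,t,s)$ is bounded, measurable in $(x,t)\in\partial\O\times(0,T)$, and continuous and nondecreasing in $s\in[0,1]$.
\end{enumerate}
\end{Hyps}

\begin{Hyps}\label{hypf}
The convective fluxes $f_i(x,t,s)\in\R^d$ fall under one of the following two cases.
\begin{itemize}
\item[\rm(A)] The faces are flat, $\phi_i$ and $\Lambda_i$ are constant, and $f_i=f_i(s)$ is continuous.
\item[\rm(B)] Each $f_i$ is a finite sum of terms $\bq(x,t)f(s)$, where $\bq$ and $\dv\bq$ are bounded in $\O_i\times(0,T)$ and $f\circ\varphi_i^{-1}\in H^1(0,M_i)$.
\end{itemize}
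\end{Hyps}

Let $\alpha_i=\pi_i(0^+)$ and $\beta_i=\pi_i(1^-)$, possibly infinite. The graph $\tilde\pi_i$ equals $\pi_i$ on $(0,1)$, while $\tilde\pi_i(0)=[-\infty,\alpha_i]$ and $\tilde\pi_i(1)=[\beta_i,+\infty]$. With $F_i[u]=f_i(x,t,u)-\Lambda_i\nabla\varphi_i(u)$ and $u_i=u_{|\O_i}$, the problem reads
\begin{equation}\label{P}\tag{$\mathcal P$}
\left\{\begin{array}{ll}
\phi_i\partial_tu+\dv F_i[u]=0&\text{in }\O_i\times(0,T),\\
(F_i[u]-F_j[u])\cdot n=0,\quad\tilde\pi_i(u_i)\cap\tilde\pi_j(u_j)\ne\emptyset&\text{on }(\partial\O_i\cap\partial\O_j)\times(0,T),\\
F_i[u]\cdot n=B(x,t,u)&\text{on }(\partial\O_i\cap\partial\O)\times(0,T),\\
u(\cdot,0)=u_0&\text{in }\O,
\end{array}\right.
\end{equation}
where $n$ is the outward normal to $\O_i$ and $u_0$ is measurable with $0\le u_0\le1$.

\begin{Def}\label{weak}
A {\bf weak solution} to \eqref{P} is a measurable function $u$ with values in $[0,1]$ such that $\varphi_i(u)\in L^2(0,T;H^1(\O_i))$, the traces satisfy $\tilde\pi_i(u_i)\cap\tilde\pi_j(u_j)\ne\emptyset$ almost everywhere on the interfaces, and for all $\zeta\in\Dd(\overline\O\times[0,T))$,
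\begin{equation}\label{wf}
\sum_i\int_0^T\!\!\int_{\O_i}\big(\phi_iu\,\partial_t\zeta+F_i[u]\cdot\nabla\zeta\big)+\sum_i\int_{\O_i}\phi_iu_0\,\zeta(\cdot,0)=\int_0^T\!\!\int_{\partial\O}B(x,t,u)\,\zeta .
\end{equation}
\end{Def}

By \eqref{wf}, $u$ has a representative which is weakly continuous from $[0,T]$ to $L^2(\O)$, with $u(\cdot,0)=u_0$. We always use it.

\begin{thm}\label{main}
Under Assumptions~\ref{hyp} and \ref{hypf}, let $u$ and $v$ be weak solutions for the data $(u_0,B)$ and $(v_0,\hat B)$. Then for all $t\in[0,T]$,
\begin{equation}\label{contr}
\sum_i\int_{\O_i}\phi_i(u-v)^+(x,t)\,dx\le\sum_i\int_{\O_i}\phi_i(u_0-v_0)^+dx+\int_0^t\!\!\int_{\partial\O}(\hat B-B)^+(\cdot,\cdot,v).
\end{equation}
In particular, \eqref{P} has at most one weak solution.
\end{thm}

\begin{rmk}\label{scope}
The problem of \cite{Can09} falls under {\rm(A)}, with $\O_1=(-1,0)$, $\O_2=(0,1)$, $B(-1,t,s)=-G_1(\underline u(t),s)$ and $B(1,t,s)=G_2(s,\overline u(t))$, where the $G_i$ are monotone numerical fluxes. Definition~\ref{weak} is then the definition used there.

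For regular functions, the last condition in {\rm(B)} reads $\int_0^1|f'|^2/(\lambda_i\pi_i')<\infty$. It holds for the fractional flow and for the gravity term if the phase mobilities are $s^m$ and $(1-s)^{m'}$ with $m,m'>1$, and $\inf\pi_i'>0$.
\end{rmk}

\section{The problem near a face}\label{local}

\subsection{Local form of the equations}

Fix a point of a face. The index $i$ now runs over the sides of the face: $i=1,2$ for an interface, and $i=1$ only for an exterior face.

Let $P(x')$ be a local parametrization of the face. On side $i$ we set $x=P(x')-y\Lambda_in$ with $y>0$, where $\Lambda_in$ is evaluated at $P(x')$. In the weak formulation, $\phi_i$ becomes a smooth function $\omega_i>0$ and $\Lambda_i$ becomes a smooth symmetric positive definite matrix $D_i$. Since $\partial_y$ is the conormal direction, $D_ie_d$ is parallel to $e_d$ on $\{y=0\}$. In case (A) we take $P$ isometric; then $\omega_i,D_i$ are constant and $D_ie_d=e_d$. In case (B) we further replace $y$ by the local solution $Y$ of the noncharacteristic Cauchy problem $D_i\nabla Y\cdot\nabla Y=\partial_yY$, with $Y=0$ and $\partial_yY=1/(D_i)_{dd}$ on $\{y=0\}$. This makes $(D_i)_{dd}$ equal to $1$. In both cases, primes referring to $x'$,
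\begin{equation}\label{nu}
D_ie_d=(\nu_i,1),\qquad|\nu_i|+|\dv'\nu_i|\le Cy .
\end{equation}

We write $X=(x',t)$ and work in $\Cc=\Oo\times(0,y_0)$, where $\Oo\subset\R^d$ is the product of a small ball and an interval $(t_1,t_2)\Subset(0,T)$. The symbol $\iint$ denotes the integral over $\Cc$, and $\nabla=(\nabla',\partial_y)$. Let $\Hh=\{w\in L^2(\Cc):\nabla w\in L^2(\Cc)\}$. For $w\in\Hh$ the map $y\mapsto w(y):=w(\cdot,y)$ is continuous with values in $L^2(\Oo)$, and $w(0)$ is the trace on the face. Let $\Vv$ be the set of bounded $\zeta\in\Hh$ which vanish for $y$ near $y_0$ and for $X$ outside a compact subset of $\Oo$.

We set $a_i=\varphi_i(u_i)\in\Hh$ and denote by $F_i\in L^2(\Cc)^d$ the transformed flux. The surface element is absorbed in $B$, and we put $B=0$ on an interface. For small $\tau>0$, let $w^\tau(t)=\frac1\tau\int_{t-\tau}^tw(s)\,ds$ and
$$
\Ll^\tau[U,F](\zeta)=\iint-\frac{U(t)-U(t-\tau)}\tau\,\zeta+F^\tau\cdot\nabla\zeta .
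$$
If the $\zeta_i\in\Vv$ have a common trace $\zeta(0)$, then testing \eqref{wf} with $\frac1\tau\int_t^{t+\tau}\zeta_i$ gives
\begin{equation}\label{bal0}
\sum_i\Ll^\tau[\omega_iu_i,F_i](\zeta_i)=\int_\Oo B(\cdot,u)^\tau\,\zeta(0).
\end{equation}
Let $h$ be Lipschitz and nondecreasing, and let $\Psi\in\Vv$ be Lipschitz and nonnegative. The convexity of $\Theta(s)=\int_0^sh\circ\varphi_i$ yields
\begin{equation}\label{AL}
\limsup_{\tau\to0}\Ll^\tau[\omega_iu_i,F_i]\big(\Psi h(a_i)\big)\le\iint\omega_i\Theta(u_i)\partial_t\Psi+F_i\cdot\nabla\big(\Psi h(a_i)\big).
\end{equation}

\subsection{The transmission graph}

The function $P_i=\varphi_i\circ\tilde\pi_i^{-1}$ is continuous and nondecreasing. It equals $0$ below $\alpha_i$ and $M_i$ above $\beta_i$, and on $(\alpha_i,\beta_i)$ it has the continuous derivative $\lambda_i\circ\pi_i^{-1}>0$. Let $M=\sum_iM_i$, and define nondecreasing $1$-Lipschitz functions $\kappa_i$ on $[0,M]$ by $\kappa_i(\sum_jP_j(p))=P_i(p)$. The graph condition says that
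\begin{equation}\label{graph}
a_i(0)=\kappa_i(A),\qquad\text{where }A=\sum_ia_i(0).
\end{equation}
On an exterior face, $\kappa_1$ is the identity.

Let $\mathcal Z$ be the finite set of values of $\sum_jP_j$ at the points $\alpha_i,\beta_i$. An interval $J=(K_1,K_2)\subset(0,M)$ is called \emph{regular} if its distance to $\mathcal Z$ is positive. We then fix $\eta>0$ such that this distance exceeds $2\eta$. On the component of $(0,M)\setminus\mathcal Z$ which contains $J$, either $\kappa_i$ is $C^1$ with positive derivative, and side $i$ is \emph{active}, or $\kappa_i$ is a constant $\bar\kappa\in\{0,M_i\}$, and side $i$ is \emph{passive}. At least one side is active. If there is a passive side, we label it $1$.

Let $h$ be Lipschitz and nondecreasing, with $h=0$ below $K_1$ and $h=1$ above $K_2$. On an active side, $h=h_i\circ\kappa_i$ on $[0,M]$ for a Lipschitz nondecreasing $h_i$ with values in $[0,1]$. Thus $h_i(a_i)\in\Hh$ has trace $h(A)$. On a passive side, $h(A)$ is not a function of $a_1(0)$. We then set
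$$
\theta=1-h_2(a_2)\ \text{ if }\bar\kappa=0,\qquad\theta=h_2(a_2)\ \text{ if }\bar\kappa=M_1 .
$$
For almost every $(x',t,s)$,
\begin{equation}\label{gap}
\theta(x',t,0)>0\ \text{ and }\ a_1(x',s,0)\ne\bar\kappa\quad\Longrightarrow\quad|a_2(x',s,0)-a_2(x',t,0)|\ge2\eta .
\end{equation}
Indeed, if $\bar\kappa=0$, these conditions give $A(x',t)<K_2$ and $A(x',s)>K_2+2\eta$, and $\kappa_2$ has slope $1$ on $[K_2,K_2+2\eta]$. The other case is symmetric.

\subsection{A cut-off function for the passive side}

We first need some time regularity of the traces.

\begin{lem}\label{trace}
For every compact set $W\subset\Oo$,
$$
\int_W\|a_i(x',\cdot,0)-a_i(x',t,0)\|^2_{L^4(t-\tau,t)}\,dx'dt=o(\tau)\qquad\text{as }\tau\to0.
$$
\end{lem}
\begin{proof}
We drop the index $i$ and write $\delta_sw=w(t+s)-w(t)$ for small $s>0$. Let $W'\subset\Oo$ be a compact neighborhood of $W$. Let $\xi_s=\xi(X)\chi(y/\sqrt s)$, where $\xi\in\Dd(\Oo)$ equals $1$ on $W'$ and $\chi\in\Dd(1/2,3)$ equals $1$ on $[1,2]$. Set
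$$
\mathcal E(s)=\iint_{\{\sqrt s/2<y<3\sqrt s\}}|F|^2+|\nabla a|^2,\qquad\text{so that}\quad\int_0\mathcal E(s)\frac{ds}s<\infty .
$$
We multiply $\omega\,\delta_su=-\dv\int_t^{t+s}F$ by $\xi_s^2\delta_sa$. Since $\varphi$ is Lipschitz and increasing, $|\delta_sa|^2\le C\delta_su\,\delta_sa$, and so
$$
\|\xi_s\delta_sa\|_{L^2}^2\le Cs\,\mathcal E(s)^{1/2}\big(\mathcal E(s)^{1/2}+s^{-1/2}\|\xi_s\delta_sa\|_{L^2}\big).
$$
Hence $\|\xi_s\delta_sa\|_{L^2}^2\le Cs\,\mathcal E(s)$. Averaging the triangle inequality over $y\in(\sqrt s,2\sqrt s)$ gives
$$
\|\delta_sa(0)\|^2_{L^2(W')}\le Cs^{1/2}\mathcal E(s)+Cs^{-1/2}\int_{\sqrt s}^{2\sqrt s}\|a(y)-a(0)\|^2_{L^2(\Oo)}dy .
$$
By Hardy's inequality, $\int_0^{y_0}y^{-2}\|a(y)-a(0)\|^2_{L^2(\Oo)}dy$ is finite. Therefore
\begin{equation}\label{quarter}
\int_0s^{-3/2}\|\delta_sa(0)\|^2_{L^2(W')}\,ds<\infty .
\end{equation}

Let $I$ be an interval of length $2\tau$, and let $w_I$ be the mean of a function $w$ on $I$. H\"older's inequality and the scale-invariant Sobolev--Poincar\'e inequality for $H^{1/4}(I)\subset L^4(I)$ give
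$$
\int_I\|w-w(t)\|^2_{L^4(I)}dt\le8\tau\|w-w_I\|^2_{L^4(I)}\le C\tau\int_I\int_I\frac{|w(t)-w(s)|^2}{|t-s|^{3/2}}\,ds\,dt .
$$
We apply this to $w=a(x',\cdot,0)$ on the intervals $((n-1)\tau,(n+1)\tau)$, sum in $n$ and integrate in $x'$. The quantity to be estimated is then at most $C\tau$ times the integral \eqref{quarter} restricted to $s<2\tau$.
\end{proof}

The next lemma expresses that a nonnegative function has a nonnegative outflow through the part of the face where it vanishes. No equation is assumed for $z$.

\begin{lem}\label{cut}
Let side $1$ be passive on $J$. Let $z\in\Hh$ satisfy $0\le z\le M_1$, and $z(0)=0$ wherever $a_1(0)=\bar\kappa$. Let $U\in L^\infty(\Cc)$, and let $\bP$ be a vector field with $|\bP|\le\varpi(z)$ for a bounded modulus of continuity $\varpi$. Let $\Psi\in\Vv$ be nonnegative. Then there are functions $0\le Z_\tau\le1$ such that $\Psi\theta Z_\tau$ belongs to $\Vv$, has the same trace as $\Psi\theta$, and satisfies
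$$
\liminf_{\tau\to0}\Ll^\tau[U,\bP-D_1\nabla z](\Psi\theta Z_\tau)\ge0 .
$$
\end{lem}
\begin{proof}
We may take $\varpi$ concave, nondecreasing and positive on $(0,\infty)$. Let $\ell=\tau\varpi(2\tau)=o(\tau)$ and
$$
w=\int_{t-\tau}^tz(s)\,ds,\qquad R=\ell+\frac{\sqrt{M_1}}\eta\Big\|\big(|a_2(x',\cdot,y)-a_2(x',t,y)|-\eta\big)^+\Big\|_{L^2(t-\tau,t)},
$$
$$
\varsigma=\frac{w+y^2}{R^2},\qquad Z_\tau=\min\big(1,(2-\varsigma)^+\big).
$$
At a point of the face where $\theta>0$, \eqref{gap} gives $w\le M_1|\{s\in(t-\tau,t):z(s)>0\}|\le R^2$. So $Z_\tau=1$ there.

Let $W\subset\Oo$ be a compact set outside which $\Psi$ vanishes, and let $\mathcal U=\{X\in W,\ y<\sqrt2R\}$. The test function vanishes outside $\mathcal U$. Since $R\le C\sqrt\tau$, the set $\mathcal U$ lies in a strip $\mathcal S=W\times(0,C_0\sqrt\tau)$. From $|\nabla R|^2\le C\int_{t-\tau}^t(|\nabla a_2(s)|^2+|\nabla a_2(t)|^2)\,ds$ we get
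\begin{equation}\label{gradR}
\iint_{\mathcal S}|\nabla R|^2=o(\tau).
\end{equation}
Let $E(X)=\int_0^{C_0\sqrt\tau}|\partial_yR|^2dy$. In $\mathcal U$ we have $y<\sqrt2\,(R(0)+\sqrt{yE})$, hence $y\le3R(0)+2E$. Moreover $(|p|-\eta)^+\le p^2/\eta$ for all $p\in\R$, so Lemma~\ref{trace} gives $\int_WR(0)=o(\tau)$. Therefore
\begin{equation}\label{measU}
|\mathcal U|=o(\tau).
\end{equation}

In $\Ll^\tau$, the term containing $U$ is $O(|\mathcal U|/\tau)=o(1)$. The term in which the gradient falls on $\Psi\theta$ is $O(\|\nabla(\Psi\theta)\|_{L^2(\mathcal S)})=o(1)$. The remaining term is
$$
\frac1\tau\iint_{\{1<\varsigma<2\}}\Psi\theta\,\Big(D_1\frac{\nabla w}R-\frac{\tau\bP^\tau}R\Big)\cdot\Big(\frac{\nabla w}R+\frac{2y}Re_d-2\varsigma\nabla R\Big).
$$
On this set $y\le\sqrt2R$, and $|\bP^\tau|\le\varpi(w/\tau)\le\varpi(2R^2/\tau)$ by Jensen's inequality. Thus $\tau|\bP^\tau|/R$ is at most $\sup\varpi$ if $R\ge\tau$, and at most $\tau\varpi(2\tau)/\ell=1$ if $R\le\tau$. By ellipticity and Young's inequality, the integrand is at least $-C(1+|\nabla R|^2)$. We conclude with \eqref{gradR} and \eqref{measU}.
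\end{proof}

We now have test functions with the common trace $\Psi(0)h(A)$:
\begin{equation}\label{tests}
\zeta_i=\Psi h_i(a_i)\ \text{ (active side)},\qquad\zeta_1=\Psi(1-\theta Z_\tau)\ \ (\bar\kappa=0),\qquad\zeta_1=\Psi\theta Z_\tau\ \ (\bar\kappa=M_1).
\end{equation}

\subsection{A common form for cases (A) and (B)}

In case (B) we write $F_i=\bq_i\ff_i(a_i)-D_i\nabla a_i$ with $\ff_i\in H^1(0,M_i)$. A finite sum of convective terms is treated in the same way. The last component of $\bq_i$ has a weak trace $q_i^0\in L^\infty(\Oo)$, and for $\zeta\in\Vv$,
\begin{equation}\label{green}
\iint\bq_i\cdot\nabla\zeta+\zeta\dv\bq_i=-\int_\Oo q_i^0\zeta(0),\qquad\text{hence}\quad\Big|\iint\bq_i\cdot\nabla\zeta\Big|\le C\|\zeta\|_\infty .
\end{equation}

\begin{lem}\label{reg}
In case {\rm(B)}, $\nabla\ff_i(a_i)=\ff_i'(a_i)\nabla a_i$ is locally square integrable, up to the face.
\end{lem}
\begin{proof}
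Fix a smooth nonnegative $\Psi\in\Vv$ and use \eqref{tests} in \eqref{bal0}. The constants below do not depend on $J$ or $h$.

On an active side, $\ff_i(a_i)\nabla h_i(a_i)$ is the gradient of a function bounded by $\|\ff_i\|_\infty$. By \eqref{AL} and \eqref{green}, the upper limit as $\tau\to0$ of the contribution of this side is at most $C-\iint\Psi h_i'(a_i)D_i\nabla a_i\cdot\nabla a_i$.

On a passive side, let $z=|a_1-\bar\kappa|$. Then $F_1=\bq_1\ff_1(\bar\kappa)\pm(\bP-D_1\nabla z)$ with $|\bP|\le\varpi(z)$, the sign being $+$ if $\bar\kappa=0$ and $-$ otherwise. By \eqref{green} and Lemma~\ref{cut} with $U=\pm\omega_1u_1$, the upper limit of the contribution is at most $C$.

Hence $\iint\Psi h_i'(a_i)|\nabla a_i|^2\le C$ on each active side. Let $\mu_i$ be the image of the measure $\Psi|\nabla a_i|^2dXdy$ by $a_i$. Choosing $h$ so that $h_i$ is affine on $\kappa_i(J)$, we get $\mu_i(\kappa_i(J))\le C|\kappa_i(J)|$. Every interval whose closure avoids the finite set $\kappa_i(\mathcal Z)$ is of this form, up to its endpoints. Moreover $\mu_i$ has no atom, since $\nabla a_i=0$ a.e.\ on each level set. So $\mu_i$ has a bounded density, and $\iint\Psi|\nabla f(a_i)|^2\le C\|f'\|^2_{L^2}$ for smooth $f$. We conclude by approximating $\ff_i$ in $H^1$.
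\end{proof}

The same argument, with $\Psi$ compactly supported in one rock, works near interior points. After shrinking $\Cc$, we can rewrite \eqref{bal0} in both cases as
\begin{equation}\label{bal}
\sum_i\Big(\Ll^\tau[\omega_iu_i,\bg_i(a_i)-D_i\nabla a_i](\zeta_i)+\iint S_i^\tau\zeta_i\Big)=\int_\Oo\gamma^\tau\zeta(0),
\end{equation}
with $\bg_i$ continuous, $S_i\in L^2(\Cc)$ and $\gamma\in L^\infty(\Oo)$:
\begin{itemize}
\item in case (A), $\bg_i$ is the transformed convective flux, $S_i=0$ and $\gamma=B(\cdot,u)$;
\item in case (B), $\bg_i=0$, $S_i=-\dv(\bq_i\ff_i(a_i))$ and $\gamma=B(\cdot,u)+\sum_iq_i^0\ff_i(a_i(0))$.
\end{itemize}
From now on $F_i=\bg_i(a_i)-D_i\nabla a_i$. Inequality \eqref{AL} is unchanged. We introduce the continuous function $\bQ_i(a,k)=\one_{a>k}(\bg_i(a)-\bg_i(k))$, and we denote by $g_i$ and $Q_i$ the last components of $\bg_i$ and $\bQ_i$.

We shall use two classical facts inside a rock, stated without the index $i$. Let $u$ take values in $[0,1]$, with $a=\varphi(u)\in\Hh$ and $\omega\partial_tu+\dv F=S\in L^2(\Cc)$. The first fact is the chain rule of \cite{AL83,Otto96,Car99}. If $H$ is Lipschitz and nondecreasing, $k\in H^1$ is independent of $t$ with values in the range of $\varphi$, and $\zeta\in\Dd(\Cc)$, then
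\begin{equation}\label{chain}
\iint\omega\Big(\int_{\varphi^{-1}(k)}^uH(\varphi(s)-k)\,ds\Big)\partial_t\zeta+F\cdot\nabla\big(H(a-k)\zeta\big)+SH(a-k)\zeta=0 .
\end{equation}
The second fact is the local Kato inequality. If $v$ is another such function, with $\hat a=\varphi(v)$ and source $\hat S$ (equal to $0$ in case (A)), then for nonnegative $\zeta\in\Dd(\Cc)$,
\begin{equation}\label{kato}
\iint\omega(u-v)^+\partial_t\zeta+\big(\bQ(a,\hat a)-D\nabla(a-\hat a)^+\big)\cdot\nabla\zeta+\big(\one_{a>\hat a}(S-\hat S)+\one_{a=\hat a}|S-\hat S|\big)\zeta\ge0 .
\end{equation}
In case (A) this is, after a linear change of variables, the inequality of Carrillo \cite{Car99} for a continuous flux; weak solutions are entropy solutions because $\varphi$ is strictly increasing. In case (B) there is no convection, and it follows from \eqref{chain} by doubling the time variable as in \cite{Otto96}. This computation is recalled in the proof of Lemma~\ref{double}.

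\section{Comparison with steady states}\label{steady}

Fix a nonnegative $\psi\in\Dd(\Oo)$ with $\int\psi=1$, and write $\av w=\int_\Oo w\psi\,dX$. The constants $C$ may depend on $u$ and on a bound for $\|\psi\|_{C^2}$. We set
$$
e_i(y,k)=\av{(a_i(y)-k)^+},\qquad\bar Q_i(y,k)=\av{Q_i(a_i(y),k)},\qquad m(K)=\av{\one_{A>K}}.
$$
The functions $e_i$ and $\bar Q_i$ are continuous.

Let $0<r<y_0$. A \emph{profile} on side $i$ is a monotone $C^1$ function $b:[0,r]\to[0,M_i]$ such that $b'-g_i(b)$ is a constant, denoted by $c(b)$. Since $|c(b)|\le M_i/r+\|g_i\|_\infty$, the profiles form a compact subset of $C^1([0,r])$. There is a profile with any prescribed values $b(0),b(r)\in[0,M_i]$. For Lipschitz $g_i$ this follows by shooting on $c$, because the solutions of a scalar autonomous equation are monotone. The general case follows by uniform approximation and Ascoli's theorem.

The function $\varphi_i^{-1}(b(y))$ is a steady solution with flux $F_b=\bg_i(b)-b'(\nu_i,1)$ and source $S_b=-b'\dv'\nu_i$. The last component of $F_b$ is $-c(b)$. In case (A), $S_b=0$. In both cases $y|b'|+|S_b|\le C$ on $[0,r]$, by \eqref{nu}. For $0<\eps\le r$, the mean outflow of $(a_i-b)^+$ in the layer $\{y<\eps\}$ is measured by
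$$
N_i(b,\eps)=\frac1\eps\Big(e_i(\eps,b(\eps))-e_i(0,b(0))-\int_0^\eps\bar Q_i(y,b(y))\,dy\Big).
$$

\begin{lem}\label{mono}
There is $C_1$, independent of $b$, $\eps$ and $r$, such that $N_i(b,\eps)\le N_i(b,r)+C_1\sqrt r$.
\end{lem}
\begin{proof}
Let $\Phi(y)=\frac d{dy}e_i(y,b(y))-\bar Q_i(y,b(y))$, and take $\hat a=b$, $\zeta=\psi(X)\chi(y)$ in \eqref{kato}. After integration in $X$, the coefficient of $-\chi'$ is
$$
\tilde\Phi(y)=\Phi(y)-\int_\Oo(a_i-b)^+\dv'(\nu_i\psi)\,dX=\Phi(y)+O(y).
$$
Since $|\nu_ib'|\le C$, the coefficient of $\chi$ is bounded by $C(1+\|\nabla a_i(y)\|_{L^2(\Oo)}+\|S_i(y)\|_{L^2(\Oo)})$. So $\tilde\Phi'$ is bounded from below by a fixed function of $L^2(0,y_0)$. Hence $\Phi(\eps s)\le\Phi(rs)+C_1\sqrt r$ for a.e.\ $s\in(0,1)$, and we integrate in $s$.
\end{proof}

\begin{prop}\label{compare}
Let $0<r<y_0$, $K\in[0,M)$ and $k_i\in[0,M_i]$. There are profiles $b_i$ with $b_i(0)=\kappa_i(K)$ and $b_i(r)=k_i$ such that
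\begin{equation}\label{K}
\sum_i\big(N_i(b_i,r)+m(K)c(b_i)\big)\ge\av{\one_{A>K}\gamma}-(2C_1+1)\sqrt r .
\end{equation}
\end{prop}
\begin{proof}
Fix $r$ and the $k_i$. The functions $m(K)$ and $\av{\one_{A>K}\gamma}$ are right-continuous, and the set of profiles is compact. So the set of $K$ for which the conclusion holds is stable under decreasing limits. It suffices to show that this set meets every regular interval $J$.

We take $h$ affine on $J$, so that $h(A)=|J|^{-1}\int_J\one_{A>K}\,dK$. We use the test functions \eqref{tests} with $\Psi=\psi(X)(1-y/\eps)^+$ and $\eps<r$. Below, $o(1)$ refers to $\eps\to0$ and is uniform with respect to $K$ and to the profiles. For each side we define a function $T_i(\eps,K)$ such that
\begin{equation}\label{T1}
\limsup_{\tau\to0}\Ll^\tau[\omega_iu_i,F_i](\zeta_i)\le\frac1{|J|}\int_JT_i(\eps,K)\,dK+o(1),
\end{equation}
and such that, for every $K\in J$, some profile $b_i$ with the required end values satisfies
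\begin{equation}\label{T2}
T_i(\eps,K)\le N_i(b_i,\eps)+m(K)c(b_i)+o(1).
\end{equation}

\emph{Active side.} We set
$$
T_i(\eps,K)=\av{\one_{A>K}\Big(\frac{a_i(\eps)-a_i(0)}\eps-g_i(a_i(0))\Big)}.
$$
By \eqref{nu}, the right-hand side of \eqref{AL} for the function $h_i$ equals $\frac1\eps\int_0^\eps\av{h_i(a_i)(\partial_ya_i-g_i(a_i))}dy+o(1)$. We may replace $h_i(a_i)$ and $g_i(a_i)$ by their traces, because
$$
\frac1\eps\int_0^\eps\av{|a_i(y)-a_i(0)|\,|\partial_ya_i|}dy\le\int_0^\eps\av{|\partial_ya_i|^2}dy=o(1).
$$
This gives \eqref{T1}. Let $b$ be any profile starting from $\kappa=\kappa_i(K)$. We have $e_i(\eps,b(\eps))\ge\av{\one_{A>K}(a_i(\eps)-b(\eps))}$, while \eqref{graph} gives
$$
e_i(0,\kappa)=\av{\one_{A>K}(a_i(0)-\kappa)},\qquad\bar Q_i(0,\kappa)=\av{\one_{A>K}(g_i(a_i(0))-g_i(\kappa))}.
$$
Since $(b(\eps)-\kappa)/\eps=c(b)+g_i(\kappa)+o(1)$, \eqref{T2} follows.

\emph{Passive side.} We fix one profile $b$ from $\bar\kappa$ to $k_1$ and set $T_1(\eps,K)=N_1(b,\eps)+m(K)c(b)$. Then \eqref{T2} is trivial. Let $z_\pm=(a_1-b)^\pm$ and
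$$
\Ll^\tau_+=\Ll^\tau\big[\omega_1(u_1-\varphi_1^{-1}(b))^+,\bQ_1(a_1,b)-D_1\nabla z_+\big],\qquad
\Ll^\tau_-=\Ll^\tau\big[\omega_1(u_1-\varphi_1^{-1}(b))^-,\bQ_1(b,a_1)-D_1\nabla z_-\big].
$$
The difference of these two fluxes is $F_1-F_b$. Hence
\begin{equation}\label{split}
\Ll^\tau[\omega_1u_1,F_1](\zeta_1)=c(b)\av{h(A)}-\iint S_b\zeta_1+\Ll^\tau_+(\zeta_1)-\Ll^\tau_-(\zeta_1).
\end{equation}
Also, $\lim_{\tau\to0}\Ll^\tau_+(\Psi)=N_1(b,\eps)+o(1)$.

We claim that if $z_\pm\le C_ry$ for one of the signs, with $C_r$ depending on $r$, then for this sign
\begin{equation}\label{pos}
\Ll^\tau_\pm(\zeta)\ge-C\sqrt\eps\qquad\text{for all }\zeta\in\Vv\text{ with }0\le\zeta\le\Psi .
\end{equation}
Indeed, by density we may test \eqref{kato} with the forward time average of $\zeta\min(1,y/\delta)$. This gives $\Ll^\tau_\pm(\zeta\min(1,y/\delta))\ge-\iint|S_1-S_b|^\tau\Psi\ge-C\sqrt\eps$. We let $\delta\to0$ and examine the terms produced by the derivative of $\min(1,y/\delta)$. The convective term tends to $0$, because $z_\pm\le C_r\delta$ for $y<\delta$. The term containing $\nu_1$ tends to $0$ by \eqref{nu}. The last one is
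$$
-\frac1\delta\iint_{\{y<\delta\}}\zeta\,\partial_yz_\pm^\tau\le\frac1\delta\iint_{\{y<\delta\}}z_\pm^\tau\,\partial_y\zeta\le C_r\iint_{\{y<\delta\}}|\partial_y\zeta|\longrightarrow0 .
$$
This proves \eqref{pos}.

If $\bar\kappa=0$, then $z_-\le b\le C_ry$. We take the function $Z_\tau$ given by Lemma~\ref{cut} for $z_+$, and write
$$
\Ll^\tau_+(\zeta_1)-\Ll^\tau_-(\zeta_1)=\Ll^\tau_+(\Psi)-\Ll^\tau_+(\Psi\theta Z_\tau)-\Ll^\tau_-(\zeta_1).
$$
If $\bar\kappa=M_1$, then $z_+\le M_1-b\le C_ry$. We take the function $Z_\tau$ given by Lemma~\ref{cut} for $z_-$, and write
$$
\Ll^\tau_+(\zeta_1)-\Ll^\tau_-(\zeta_1)=\Ll^\tau_+(\Psi)-\Ll^\tau_-(\Psi\theta Z_\tau)-\Ll^\tau_+(\Psi-\zeta_1).
$$
In both cases, Lemma~\ref{cut} and \eqref{pos} bound the upper limit as $\tau\to0$ by $N_1(b,\eps)+o(1)$. With \eqref{split}, this gives \eqref{T1}.

\emph{Conclusion.} The source terms in \eqref{bal} are $O(\sqrt\eps)$. So \eqref{bal} and \eqref{T1} give
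$$
\frac1{|J|}\int_J\Big(\sum_iT_i(\eps,K)-\av{\one_{A>K}\gamma}\Big)dK\ge-o(1).
$$
If the conclusion failed for all $K\in J$, then by \eqref{T2} and Lemma~\ref{mono} the integrand would be at most $-\sqrt r+o(1)$. This is impossible for small $\eps$.
\end{proof}

\section{Uniqueness of the weak solution}\label{uniq}

\subsection{Rearrangement}

Let $a_i^*(y,\cdot)$ be the nonincreasing rearrangement on $(0,1)$ of $a_i(y)$ for the probability measure $\psi\,dX$. For $m\in[0,1]$, set
$$
L_i(y,m)=\int_0^ma_i^*(y,s)\,ds=\min_{k\in[0,M_i]}\big(e_i(y,k)+mk\big).
$$

\begin{lem}\label{star}
For $K\in[0,M]$, let $\Delta(r,K)=\frac1r\sum_i\big(L_i(r,m(K))-L_i(0,m(K))\big)$. Then $\Delta(r,K)\ge-C$ and
$$
\liminf_{r\to0}\Delta(r,K)\ge\av{\one_{A>K}\Big(\gamma+\sum_ig_i(a_i(0))\Big)}.
$$
\end{lem}
\begin{proof}
For $K=M$ both sides vanish. Let $K<M$ and $m=m(K)$. Let $I_i$ be the interval of minimizers of the convex function $k\mapsto e_i(0,k)+mk$. This function is at least $\av{\one_{A>K}a_i(0)}$. Equality holds if and only if, $\psi\,dX$-almost everywhere, $a_i(0)\ge k$ on $\{A>K\}$ and $a_i(0)\le k$ elsewhere. By \eqref{graph}, it holds for $k=\kappa_i(K)$. Hence $\kappa_i(K)\in I_i$, and
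\begin{equation}\label{onI}
\bar Q_i(0,k)+mg_i(k)=\av{\one_{A>K}g_i(a_i(0))}\qquad\text{for all }k\in I_i .
\end{equation}

We apply Proposition~\ref{compare} with $k_i$ a minimizer of $e_i(r,k)+mk$. Since $rc(b_i)=k_i-\kappa_i(K)-\int_0^rg_i(b_i)$, inequality \eqref{K} reads
$$
\Delta(r,K)\ge\av{\one_{A>K}\gamma}+\sum_i\frac1r\int_0^r\big(\bar Q_i(y,b_i(y))+mg_i(b_i(y))\big)dy-C\sqrt r .
$$
The lower bound follows. As $r\to0$, $e_i(r,\cdot)$ tends to $e_i(0,\cdot)$ uniformly, so $\operatorname{dist}(k_i,I_i)\to0$. Since $b_i$ is monotone and starts in $I_i$, we get $\sup_y\operatorname{dist}(b_i(y),I_i)\to0$. We conclude by \eqref{onI} and continuity.
\end{proof}

Let now $v$ be a second weak solution. The objects attached to $v$ carry a hat and are evaluated at a second variable $\hat X=(\hat x',\hat t)$, with the same $y$. We write $\langle\!\langle w\rangle\!\rangle=\int\!\!\int w(X,\hat X)\psi(X)\psi(\hat X)\,dXd\hat X$.

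\begin{prop}\label{two}
Let $E_i(y)=\langle\!\langle(a_i(y)-\hat a_i(y))^+\rangle\!\rangle$. Then $\frac1r\sum_i(E_i(r)-E_i(0))\ge-C$ and
$$
\liminf_{r\to0}\sum_i\frac{E_i(r)-E_i(0)}r\ge\langle\!\langle\one_{A>\hat A}(\gamma-\hat\gamma)\rangle\!\rangle+\sum_i\langle\!\langle Q_i(a_i(0),\hat a_i(0))\rangle\!\rangle .
$$
\end{prop}
\begin{proof}
A lower star denotes the nondecreasing rearrangement. Let $\hat m(K)=\av{\one_{\hat A<K}}$ and
$$
\hat\Delta(r,K)=\frac1r\sum_i\int_0^{\hat m(K)}\big(\hat a_{i*}(r,s')-\hat a_{i*}(0,s')\big)ds' .
$$
The function $1-v$ solves a problem of the same type, in which $\pi_i$, $f_i$ and $\hat B$ are composed with $s\mapsto1-s$ and change sign, and $\lambda_i$ becomes $\lambda_i(1-\cdot)$. Lemma~\ref{star} for $1-v$ gives $\hat\Delta\le C$ and
$$
\limsup_{r\to0}\hat\Delta(r,K)\le\av{\one_{\hat A<K}\Big(\hat\gamma+\sum_ig_i(\hat a_i(0))\Big)}.
$$

Let $\mathcal R=\{(s,s')\in(0,1)^2:A^*(s)>\hat A_*(s')\}$. Since $\langle\!\langle\cdot\rangle\!\rangle$ is a product measure,
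$$
E_i(y)=\int_0^1\!\!\int_0^1\big(a_i^*(y,s)-\hat a_{i*}(y,s')\big)^+ds\,ds'\ge\int_{\mathcal R}\big(a_i^*(y,s)-\hat a_{i*}(y,s')\big)\,ds\,ds' .
$$
By \eqref{graph}, $a_i^*(0,\cdot)=\kappa_i(A^*)$ and $\hat a_{i*}(0,\cdot)=\kappa_i(\hat A_*)$. So equality holds at $y=0$, with the same set $\mathcal R$ for every side $i$. Up to endpoints, the section of $\mathcal R$ at fixed $s'$ is $(0,m(\hat A_*(s')))$, and its section at fixed $s$ is $(0,\hat m(A^*(s)))$. Therefore
$$
\sum_i\frac{E_i(r)-E_i(0)}r\ge\int_0^1\Delta(r,\hat A_*(s'))\,ds'-\int_0^1\hat\Delta(r,A^*(s))\,ds .
$$
We conclude by Fatou's lemma and the identity $\one_{A>\hat A}\big(g_i(a_i(0))-g_i(\hat a_i(0))\big)=Q_i(a_i(0),\hat a_i(0))$.
\end{proof}

\subsection{Doubling of the tangential variables}

Let $\vartheta\in\Dd(\Oo)$ be nonnegative, let $\rho_\sigma$ be a standard mollifier on $\R^d$ with $\sigma$ small, and set
$$
\Xi(X,\hat X)=\int\vartheta(Y)\rho_\sigma(X-Y)\rho_\sigma(\hat X-Y)\,dY .
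$$
This kernel is a superposition of product weights, to which Proposition~\ref{two} applies.

On each side, dropping the index, write $D=\sum_{k=1}^dV_k\otimes V_k$ with smooth fields $V_k=(V_k',\delta_{kd})$ and $V_d'=\nu$. This is possible by \eqref{nu}, and the $V_k$ are constant in case (A). A hat on a coefficient means evaluation at $(\hat x',y)$. We set
$$
\partial_k^\sharp=V_k'\cdot\nabla_{x'}+\hat V_k'\cdot\nabla_{\hat x'}+\delta_{kd}\partial_y,\qquad\nabla^\sharp=(\nabla_{x'}+\nabla_{\hat x'},\partial_y),\qquad d_k=\dv'V_k' .
$$

\begin{lem}\label{double}
Let $\chi(y)\ge0$ be Lipschitz, vanishing at $0$ and near $y_0$. Then on each side
\begin{multline*}
\mathcal I_\sigma(\chi):=\int\Big\{(u-v)^+(\omega\partial_t+\hat\omega\partial_{\hat t})(\Xi\chi)+\bQ(a,\hat a)\cdot\nabla^\sharp(\Xi\chi)-\sum_k\partial_k^\sharp(a-\hat a)^+\,\partial_k^\sharp(\Xi\chi)\\
+\one_{a>\hat a}\Big(S-\hat S-\sum_k(\hat d_k\partial_k^\sharp a-d_k\partial_k^\sharp\hat a)\Big)\Xi\chi\Big\}\,dXd\hat Xdy\ \ge\ 0 .
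\end{multline*}
\end{lem}
\begin{proof}
By density we may take $\chi\in\Dd(0,y_0)$. In case (A), the translates $v(X-Y,y)$ solve the same equation as $v$. We apply \eqref{kato} to $u$ and such a translate, with the test function $\Xi(X,X-Y)\chi(y)$, and integrate in $Y$.

In case (B), let $H_\delta(s)=\min(1,s^+/\delta)$ and $\zeta=H_\delta(a-\hat a)\Xi\chi$. By \eqref{chain}, we can test the equation of $u$ with $\zeta$ for fixed $\hat X$, and the equation of $v$ with $-\zeta$ for fixed $X$. We integrate in the remaining variable and add. Since $a$ does not depend on $\hat x'$, an integration by parts in $\hat x'$ gives
$$
\int D\nabla a\cdot\nabla_{x',y}\zeta=\sum_k\int\partial_k^\sharp a\,(\partial_k^\sharp\zeta+\hat d_k\zeta),\qquad\text{and likewise}\qquad\int\hat D\nabla\hat a\cdot\nabla_{\hat x',y}\zeta=\sum_k\int\partial_k^\sharp\hat a\,(\partial_k^\sharp\zeta+d_k\zeta).
$$
In the resulting identity, the only term containing $H_\delta'$ is $-\sum_k\int H_\delta'(a-\hat a)|\partial_k^\sharp(a-\hat a)|^2\Xi\chi\le0$. We drop it and let $\delta\to0$.
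\end{proof}

\begin{prop}\label{global}
For every nonnegative $\zeta\in\Dd((\overline\O\setminus\Sigma)\times(0,T))$,
\begin{equation}\label{gk}
\sum_{i=1}^N\int_0^T\!\!\int_{\O_i}\Big(\phi_i(u-v)^+\partial_t\zeta+\one_{u>v}(F_i[u]-F_i[v])\cdot\nabla\zeta\Big)+\int_0^T\!\!\int_{\partial\O}(\hat B-B)^+(\cdot,\cdot,v)\,\zeta\ge0 .
\end{equation}
\end{prop}
\begin{proof}
By a partition of unity, the statement is local. In case (B), Lemma~\ref{reg} shows that, when both solutions are evaluated at the same point, $S_i=\hat S_i$ a.e.\ on $\{a_i=\hat a_i\}$ and
\begin{equation}\label{undo}
\one_{a_i>\hat a_i}(S_i-\hat S_i)=-\dv(\bq_iW_i),\qquad W_i:=\ff_i(\max(a_i,\hat a_i))-\ff_i(\hat a_i)\in\Hh .
\end{equation}
(The approximation argument of that lemma applies to $\max(a_i,\hat a_i)$ as well.) So, in both cases, \eqref{gk} inside a rock is \eqref{kato}.

We now work near a face. We first take $\zeta=\vartheta(X)\chi_0(y)$, where $\chi_0\in\Dd([0,y_0))$, $0\le\chi_0\le1$, and $\chi_0=1$ near $0$.

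\emph{Step 1: the boundary layer.} We use Lemma~\ref{double} with $\chi=\chi_0\min(1,y/r)$, sum over the sides, and let $r\to0$ with $\sigma$ fixed. By \eqref{nu}, the tangential part of $\partial_d^\sharp$ does not contribute to the layer term. Thus
$$
0\le\sum_i\mathcal I_{\sigma,i}(\chi_0)+\int\vartheta(Y)\sum_i\Big(\langle\!\langle Q_i(a_i(0),\hat a_i(0))\rangle\!\rangle-\frac{E_i(r)-E_i(0)}r\Big)dY+o(1),
$$
where the brackets and $E_i$ are taken with $\psi=\rho_\sigma(\cdot-Y)$. The lower bound in Proposition~\ref{two} is uniform in $Y$. Fatou's lemma therefore gives
\begin{equation}\label{step1}
\sum_i\mathcal I_{\sigma,i}(\chi_0)\ge\int\Xi\,\one_{A(X)>\hat A(\hat X)}\big(\gamma(X)-\hat\gamma(\hat X)\big)\,dXd\hat X .
\end{equation}

\emph{Step 2: the left-hand side as $\sigma\to0$.} The kernels
$$
\Xi\chi_0,\qquad(\omega\partial_t+\hat\omega\partial_{\hat t})(\Xi\chi_0),\qquad\nabla^\sharp(\Xi\chi_0),\qquad\partial_k^\sharp(\Xi\chi_0)
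$$
are supported in $\{|X-\hat X|\le2\sigma\}$. They are $O(\sigma^{-d})$, because $(\nabla_X+\nabla_{\hat X})\Xi=O(\sigma^{-d})$ and the coefficients are Lipschitz. Their integrals in $\hat X$ converge uniformly to
$$
\zeta,\qquad\omega\partial_t\zeta,\qquad\nabla\zeta,\qquad V_k\cdot\nabla\zeta-d_k\zeta .
$$
The factors multiplying these kernels, taken at $\hat X=X-Y$, converge in $L^1$ to their diagonal values as $Y\to0$. Here we use that $\nabla a=\nabla\hat a$ and $S=\hat S$ a.e.\ on $\{a=\hat a\}$. The two terms containing $d_k$ cancel in the limit. So the left-hand side of \eqref{step1} tends to
\begin{equation}\label{step2}
\sum_i\iint\omega_i(u-v)^+\partial_t\zeta+\big(\bQ_i(a_i,\hat a_i)-D_i\nabla(a_i-\hat a_i)^+\big)\cdot\nabla\zeta+\one_{a_i>\hat a_i}(S_i-\hat S_i)\zeta .
\end{equation}
In case (A), this is the volume term of \eqref{gk}. In case (B), by \eqref{undo} and \eqref{green}, it is this volume term plus $\sum_i\int_\Oo q_i^0W_i(0)\vartheta$.

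\emph{Step 3: the right-hand side as $\sigma\to0$.} In case (B), the terms of $\gamma-\hat\gamma$ which contain $q_i^0$ contribute $\sum_i\int_\Oo q_i^0W_i(0)\vartheta$ in the limit, by \eqref{graph} and the continuity of translations in $L^1$. This cancels the extra term of Step~2. The terms containing $B$ and $\hat B$ occur only on an exterior face. There, the monotonicity of $B$ gives
$$
\one_{u(X)>v(\hat X)}\big(B(X,u(X))-\hat B(\hat X,v(\hat X))\big)\ge-(\hat B-B)^+(\hat X,v(\hat X))-\sup_s|B(X,s)-B(\hat X,s)| .
$$
The last term disappears in the limit, by the continuity of translations in $L^1(\Oo;C([0,1]))$. This proves \eqref{gk} for $\zeta=\vartheta\chi_0$.

\emph{Step 4: general test functions.} For a general $\zeta$ supported near the face, let $\vartheta=\zeta(0)$ and $\chi_\delta=\chi_0(y/\delta)$. Inequality \eqref{gk} holds for $\vartheta\chi_\delta$, and also for $\zeta(1-\chi_\delta)$, which vanishes near the face. Since $|\zeta-\vartheta|\le Cy$, the sum of these two functions tends to $\zeta$ in $H^1(\Cc)$ on each side as $\delta\to0$.
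\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The compact set $\Sigma$ has zero $H^1$-capacity. So there are smooth functions $0\le\xi_n\le1$ which vanish near $\Sigma$ and tend to $1$ in $H^1(\O)$. We take in \eqref{gk} the product of $\xi_n$ and a function of time, and let $n\to\infty$. This gives
\begin{equation}\label{ode}
\frac d{dt}\sum_i\int_{\O_i}\phi_i(u-v)^+\le\int_{\partial\O}(\hat B-B)^+(\cdot,t,v)\qquad\text{in }\Dd'(0,T).
\end{equation}

It remains to check that the initial data are attained strongly. Extend $u$ by $u_0$ and $F_i[u]$ by $0$ for $t<0$. Let $\xi\in\Dd(\O_i)$ be nonnegative and $\Theta_i(s)=\int_0^s\varphi_i$. We multiply the time-averaged equation by $\xi\varphi_i(u)$ and use convexity as in \eqref{AL}. For almost every $t$,
$$
\int_{\O_i}\phi_i\xi\big(\Theta_i(u(t))-\Theta_i(u_0)\big)\le\int_0^t\!\!\int_{\O_i}F_i[u]\cdot\nabla(\xi\varphi_i(u)).
$$
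The right-hand side tends to $0$ with $t$. Since $u(t)\rightharpoonup u_0$ and $\Theta_i$ is strictly convex, $u(t)\to u_0$ in $L^1(\O)$ as $t\to0$ outside a null set. The same holds for $v$. So \eqref{ode} gives \eqref{contr} for almost every $t$. Weak continuity in time and weak lower semicontinuity of the left-hand side extend it to every $t$.
\end{proof}

\section{Consequences for the finite volume schemes}\label{conseq}

\begin{coro}
Under the assumptions of \cite{Can09}, and for any measurable data $u_0,\underline u,\overline u$ with values in $[0,1]$, the one-dimensional problem has exactly one weak solution. The discrete solutions given by the scheme of \cite{Can09} converge to it in $L^p(\O\times(0,T))$, $1\le p<\infty$, as the space and time steps tend to $0$. Every weak solution is a SOLA.
\end{coro}
\begin{proof}
By \cite[Theorem 5.1]{Can09}, the discrete solutions converge to a weak solution which is a SOLA. By Theorem~\ref{main} and Remark~\ref{scope}, there is no other weak solution.
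\end{proof}

\begin{coro}
Let $d\ge1$, let the $\O_i$ be Lipschitz polyhedra, and let $\phi_i$ be constant, $\Lambda_i=\mathrm{Id}$, $f_i=0$ and $B=0$. Suppose, as in \cite{CGP}, that $\pi_i\in C^1([0,1])$ with $\pi_i'>0$ on $(0,1)$, and that $\lambda_i=\mu_{o,i}\mu_{w,i}/(\mu_{o,i}+\mu_{w,i})$, where $\mu_{o,i}$ is continuous and increasing, $\mu_{w,i}$ is continuous and decreasing, and $\mu_{o,i}(0)=\mu_{w,i}(1)=0$. Then \eqref{P} has exactly one weak solution for every $u_0$ with values in $[0,1]$.
\end{coro}
\begin{proof}
Existence is \cite[Theorem 3.1]{CGP}, and uniqueness is case (A) of Theorem~\ref{main}.
\end{proof}

In the same way, an approximation which converges to a weak solution up to a subsequence now converges without extraction. This applies to the multidimensional scheme of \cite{EEM06}, whose notion of solution coincides with Definition~\ref{weak} by \cite[Section 2]{CGP}.

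\begin{rmk}
Theorem~\ref{main} is a uniqueness statement, and we do not study existence beyond the two settings above. The proof does not cover merely Lipschitz interfaces, nor curved interfaces with an arbitrary continuous convection function. The total velocity is prescribed throughout, so the coupled system of \cite{CP12} is not covered either.
\end{rmk}

\begin{thebibliography}{99}
\bibitem{AL83} H.W. Alt and S. Luckhaus. Quasilinear elliptic-parabolic differential equations. \emph{Math. Z.} 183 (1983), 311--341.
\bibitem{AB04} B. Andreianov and F. Bouhsiss. Uniqueness for an elliptic-parabolic problem with Neumann boundary condition. \emph{J. Evol. Equ.} 4 (2004), 273--295.
\bibitem{AC13} B. Andreianov and C. Canc\`es. Vanishing capillarity solutions of Buckley--Leverett equation with gravity in two-rocks' medium. \emph{Comput. Geosci.} 17 (2013), 551--572.
\bibitem{AKR11} B. Andreianov, K.H. Karlsen and N.H. Risebro. A theory of $L^1$-dissipative solvers for scalar conservation laws with discontinuous flux. \emph{Arch. Ration. Mech. Anal.} 201 (2011), 27--86.
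\bibitem{AM15} B. Andreianov and D. Mitrovi\'c. Entropy conditions for scalar conservation laws with discontinuous flux revisited. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 32 (2015), 1307--1335.
\bibitem{AP05} E. Audusse and B. Perthame. Uniqueness for scalar conservation laws with discontinuous flux via adapted entropies. \emph{Proc. Roy. Soc. Edinburgh Sect. A} 135 (2005), 253--265.
\bibitem{Bae74} A. Baernstein II. Integral means, univalent functions and circular symmetrization. \emph{Acta Math.} 133 (1974), 139--169.
\bibitem{BPvD03} M. Bertsch, R. Dal Passo and C.J. van Duijn. Analysis of oil trapping in porous media flow. \emph{SIAM J. Math. Anal.} 35 (2003), 245--267.
\bibitem{BLS} F. Buzzi, M. Lenzinger and B. Schweizer. Interface conditions for degenerate two-phase flow equations in one space dimension. \emph{Analysis} 29 (2009), 299--316.
\bibitem{Can08} C. Canc\`es. Nonlinear parabolic equations with spatial discontinuities. \emph{NoDEA} 15 (2008), 427--456.
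\bibitem{Can09} C. Canc\`es. Finite volume scheme for two-phase flows in heterogeneous porous media involving capillary pressure discontinuities. \emph{M2AN} 43 (2009), 973--1001. arXiv:0902.1873.
\bibitem{CGP} C. Canc\`es, T. Gallou\"et and A. Porretta. Two-phase flows involving capillary barriers in heterogeneous porous media. \emph{Interfaces Free Bound.} 11 (2009), 239--258. arXiv:1005.5634.
\bibitem{CP12} C. Canc\`es and M. Pierre. An existence result for multidimensional immiscible two-phase flows with discontinuous capillary pressure field. \emph{SIAM J. Math. Anal.} 44 (2012), 966--992.
\bibitem{Car99} J. Carrillo. Entropy solutions for nonlinear degenerate problems. \emph{Arch. Ration. Mech. Anal.} 147 (1999), 269--361.
\bibitem{Duv73} G. Duvaut. R\'esolution d'un probl\`eme de Stefan. \emph{C. R. Acad. Sci. Paris S\'er. A} 276 (1973), 1461--1463.
\bibitem{EEM06} G. Ench\'ery, R. Eymard and A. Michel. Numerical approximation of a two-phase flow problem in a porous medium with discontinuous capillary forces. \emph{SIAM J. Numer. Anal.} 43 (2006), 2402--2422.
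\bibitem{Otto96} F. Otto. $L^1$-contraction and uniqueness for quasilinear elliptic-parabolic equations. \emph{J. Differential Equations} 131 (1996), 20--38.
\end{thebibliography}
\end{document}
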